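\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ev}{\operatorname{ev}}

\title[The classifying spaces of gauge groups over $S^2$]{The integral cohomology of the classifying spaces of gauge groups over $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G_\alpha(X,G)$ denote the gauge group of the $G$-bundle over $X$ classified by $\alpha$. We determine the integral and mod $2$ cohomology rings of $B\G_k(S^2,SO(n))$ for all $n\ge3$ and both bundles. For every compact connected Lie group $G$, we split the cohomology of $B\G_\alpha(S^2,G)$ into the cohomology of classifying spaces of centralizers, decide when it has $p$-torsion, and determine the ring whenever it is torsion free. We also give applications to gauge groups over Riemann surfaces.
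\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be a compact connected Lie group. A map $\alpha\colon X\to BG$ classifies a principal $G$-bundle, and the group of its automorphisms over the identity of $X$ is called the \emph{gauge group} and written $\G_\alpha(X,G)$. By \cite{G72,AB83}, its classifying space is a component of a mapping space:
\begin{equation}\label{mapping}
B\G_\alpha(X,G)\simeq\map(X,BG;\alpha).
\end{equation}
When $X$ is a closed Riemann surface $\Sigma_g$ of genus $g\ge 0$, we regard $\alpha$ as an element of $\pi_1(G)$.

The rational cohomology of these spaces is classical \cite{AB83}. Over $S^2$, the integral cohomology ring for $G=U(n)$ was studied by Takeda \cite{Ta21}, with a correction by Minowa \cite{Mi23}; see also Larson \cite{La23} and Anderson \cite{An23}. Less is known when $G$ has torsion in its homology. Tsukuda \cite{Ts97} found that $B\G_1(S^2,SO(3))$ is torsion free. Minowa \cite{Mi23} computed the integral cohomology ring of $B\G_1(S^2,SO(n))$ for $n=3,4$, and found $2$-torsion in degree $3$ for $n\ge5$. Kameko \cite{Ka24} then proved that $B\G_k(S^2,PU(n))$ has $p$-torsion exactly when $p$ divides both $n$ and $k$.

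In this paper, we treat all $SO(n)$, and then all $G$. First, we determine the cohomology ring of $B\G_k(S^2,SO(n))$ for $n\ge3$ and $k\in\Z/2$. We describe it as a ring of functions cut out by explicit congruences, rather than by generators and relations. The statement needs some notation. Put $m=\lfloor n/2\rfloor$. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\Z^m$, and let $\Z^j$ be the span of the first $j$ vectors. For $0\le j\le m$, put
\[
\Lambda_k^j=\Bigl\{\lambda\in\Z^j \Bigm| \sum_a\lambda_a\equiv k \bmod 2\Bigr\},\qquad
R_j=\begin{cases}\Z/2[x_1,\dots,x_j,w_2,\dots,w_{n-2j}]&(j<m)\\ \Z[x_1,\dots,x_m]&(j=m),\end{cases}
\]
where $|x_a|=2$ and $|w_i|=i$. In $R_j$ we set $w_0=1$, and $w_i=0$ for $i=1$ and $i>n-2j$. Let $W_j$ be the group of signed permutations of $j$ letters, with an even number of sign changes if $2j=n$. It acts on $\Lambda^j_k$, and on $R_j$ through the $x_a$. Define ring homomorphisms $\rho_j\colon R_{j-1}\to R_j/2$ and polynomials $\chi_j$ by
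\[
\rho_j(x_a)=x_a,\qquad \rho_j(w_i)=w_i+x_jw_{i-2},\qquad \chi_j(x)=\sum_{i=0}^{n-2j}w_i^2\,x^{n-2j-i}.
\]
For $j<m$, let $\Sq^1$ be the derivation of $R_j$ with $\Sq^1x_a=0$ and $\Sq^1w_i=(i-1)w_{i+1}$. For a function $f$, we write $(\Delta_\gamma f)(\lambda)=f(\lambda)-f(\lambda-\gamma)$. Functions are multiplied pointwise, and a function has degree $q$ if all its values do.

\begin{theorem}\label{main1}
For $n\ge3$ and $k\in\Z/2$, the ring $H^*(B\G_k(S^2,SO(n));\Z)$ is isomorphic to the graded ring of tuples $(f_0,\dots,f_m)$ of functions $f_j\colon\Lambda_k^j\to R_j$ satisfying the following conditions for all $r,s\ge0$.
\begin{itemize}
\item[(a)] $f_j$ is $W_j$-equivariant.
\item[(b)] $f_j(\lambda)\bmod 2=\rho_j(f_{j-1}(\lambda))$ for $j\ge1$ and $\lambda\in\Lambda_k^{j-1}$.
\item[(c)] $\Delta_{\epsilon_1-\epsilon_2}^r\Delta_{\epsilon_1+\epsilon_2}^sf_j\equiv0 \bmod (x_1-x_2)^r(x_1+x_2)^s$ for $j\ge2$.
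\item[(d)] $\Delta_{2\epsilon_1}^rf_j\equiv0\bmod\chi_j(x_1)^r$ for $j\ge1$ with $n-2j\ne2$.
\item[(e)] $\Sq^1f_j=0$ for $j<m$.
\end{itemize}
The mod $2$ cohomology ring is obtained by replacing $R_m$ with $R_m/2$ and omitting {\rm(e)}.
\end{theorem}

The groups can be given in closed form. Let $n_i=2i$ for $1\le i\le m$, except that $n_m=m$ if $n$ is even. Put $B_0=2$ and $B_N=\prod_{i=2}^N(1-t^i)^{-1}$ for $N\ge1$. Define power series $Q,P_0,P_1$ by
\[
Q=\prod_{i=1}^m\frac1{(1-t^{2n_i})(1-t^{2n_i-2})},\qquad
P_0\pm P_1=\sum_{j=0}^mB_{n-2j}\prod_{i=1}^j\frac{\pm t^{2i-2}}{(1-t^{2i})(1\mp t^{2(n-1-i)})}.
\]

\begin{theorem}\label{main2}
The mod $2$ Poincar\'e series of $B\G_k(S^2,SO(n))$ is $P_k$, and
\[
H^q(B\G_k(S^2,SO(n));\Z)\cong\Z^{a_q}\oplus(\Z/2)^{b_q},
\]
where $\sum a_qt^q=Q$ and $\sum b_qt^q=t(P_k-Q)/(1+t)$.
\end{theorem}

Next, we turn to an arbitrary $G$. Fix a maximal torus $T$ with Weyl group $W$, a system of positive roots, and a $W$-invariant Euclidean norm on $\Lambda=\operatorname{Hom}(S^1,T)$. Let $\Lambda_\alpha\subset\Lambda$ consist of the elements representing $\alpha\in\pi_1(G)$, and let $\Lambda_\alpha^+$ consist of the dominant ones. For $\lambda\in\Lambda_\alpha^+$, let $L_\lambda$ be the centralizer of $\lambda(S^1)$ in $G$, and put
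\[
d_\lambda=\sum_{\beta>0}(\beta(\lambda)-1)_+,
\]
where $\beta$ runs over the positive roots and $a_+=\max(a,0)$. Both theorems above rest on the following splitting.

\begin{theorem}\label{main3}
For every $G$ and $\alpha$, and every commutative ring $R$, there is an isomorphism of $H^*(BG;R)$-modules
\[
H^*(B\G_\alpha(S^2,G);R)\cong\bigoplus_{\lambda\in\Lambda_\alpha^+}H^{*-2d_\lambda}(BL_\lambda;R).
\]
\end{theorem}

It turns out that one summand decides whether there is torsion. We view roots as elements of $H^2(BT;\Z)$. For a subring $R\subset\Q$, let $\CC_\alpha(G;R)$ be the graded group of $W$-equivariant functions $f\colon\Lambda_\alpha\to H^*(BT;R)$ such that
\[
\Delta_{\beta_1^\vee}\cdots\Delta_{\beta_r^\vee}f\equiv0\bmod\beta_1\cdots\beta_r
\]
for every finite sequence of roots $\beta_1,\dots,\beta_r$, with repetitions allowed.

\begin{theorem}\label{main4}
Let $\mu$ be the shortest element of $\Lambda_\alpha^+$.
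\begin{enumerate}
\item The homology of $B\G_\alpha(S^2,G)$ has $p$-torsion if and only if that of $L_\mu$ does.
\item If all such primes $p$ are invertible in $R\subset\Q$, then $H^*(B\G_\alpha(S^2,G);R)\cong\CC_\alpha(G;R)$ as rings.
\end{enumerate}
\end{theorem}

For $\alpha=0$ we have $L_\mu=G$. For nontrivial bundles we get the following list. The case $d=n$ of (1) is Kameko's theorem.

\begin{corollary}\label{list}
Let $G$ have a simple Lie algebra, and let $\alpha\ne0$. Then the homology of $B\G_\alpha(S^2,G)$ is torsion free exactly in the following cases.
\begin{enumerate}
\item $G=SU(n)/(\Z/d)$ and $\alpha=a\in\Z/d$ with $\gcd(d,an/d)=1$.
\item $G=PSp(n)$ with $n$ odd.
\item $G=PSO(4l+2)$ and $\alpha$ has order $4$.
\item $G$ is the half-spin group $Ss(8l+4)$.
\end{enumerate}
\end{corollary}

Finally, we consider Riemann surfaces. Part (1) below shows that the torsion of $G$ can disappear only in genus zero. Part (2) was proved for $n\le4$ in \cite{Mi23}.

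\begin{theorem}\label{main5}
\begin{enumerate}
\item For $g\ge1$, the homology of $B\G_\alpha(\Sigma_g,G)$ has $p$-torsion if and only if that of $G$ does.
\item For $n\ge3$ and $g\ge0$, the spaces $\G_0(\Sigma_g,SO(n))$ and $\G_1(\Sigma_g,SO(n))$ are not homotopy equivalent.
\end{enumerate}
\end{theorem}

Several ideas in the proofs come from earlier work. The filtration behind Theorem \ref{main3} is Bott's Morse filtration of $\Omega G$. With rational coefficients the splitting follows from Atiyah and Bott \cite{AB83}, and the corresponding sum of motivic classes appears in Behrend and Dhillon \cite{BD07}. We split the filtration integrally by an equivariant form of the completing cycles of Bott and Samelson \cite{BS58}; compare Karpenko's decomposition of relative cellular spaces \cite{Kar01}. For the action of a torus, divisibility conditions on iterated differences are due to Goresky, Kottwitz and MacPherson \cite[Theorem 9.2]{GKM04}, and were developed by Lam, Schilling and Shimozono \cite{LSS10}. The induction with Euler classes follows the pattern of \cite{AB83,HHH05}. A torus cannot detect torsion, and in Theorem \ref{main1} the torsion is carried by the additional functions $f_0,\dots,f_{m-1}$.

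Section \ref{Dec} proves Theorem \ref{main3} and derives the congruences. Section \ref{Coh} specializes to $SO(n)$ and proves Theorems \ref{main1} and \ref{main2}. Section \ref{Tor} proves Theorem \ref{main4} and Corollary \ref{list}, and Section \ref{Surf} proves Theorem \ref{main5}.

\section{Cohomology of $B\G_\alpha(S^2,G)$}\label{Dec}

This section proves Theorem \ref{main3} and prepares the computation of the rings. Coefficients are in a commutative ring $R$. For a $G$-space $Y$, we write $Y_{hG}=EG\times_GY$ and $H_G^*(Y)=H^*(Y_{hG})$.

Let $G$ act by conjugation on itself and on $BG$. The free mapping space $\map(S^2,BG)$ is the Borel construction on the based one, and the equivalence $G\to\Omega BG$ is equivariant. So \eqref{mapping} gives the standard equivalence
\begin{equation}\label{Borel}
B\G_\alpha(S^2,G)\simeq(\Omega_\alpha G)_{hG}
\end{equation}
over $BG$, where $\Omega_\alpha G$ is the component of $\alpha$. Note that $\Lambda_\alpha\subset\Omega_\alpha G$, and that the stabilizer of $\lambda$ is the connected group $L_\lambda$.

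For $\lambda\in\Lambda_\alpha^+$, let $\mathfrak g_i\subset\mathfrak g_\C$ be the subspace on which $\lambda(z)$ acts as $z^i$. Consider the complex representation
\[
N_\lambda=\bigoplus_{0<h<i}z^h\mathfrak g_i\subset\mathfrak g_\C[z]
\]
of $L_\lambda$. It has dimension $d_\lambda$, and its Euler class $e_\lambda\in H^{2d_\lambda}(BL_\lambda)$ satisfies
\begin{equation}\label{eulerT}
e_\lambda|_{BT}=\prod_{\beta>0}\beta^{(\beta(\lambda)-1)_+}.
\end{equation}
We recall the Bruhat decomposition of the loop group; see \cite[Chapter 8]{PS86} and \cite[\S1.6, \S2.1]{Zh17}.

\begin{proposition}\label{Bruhat}
Let $Y\subset\Omega_\alpha G$ be the space of polynomial loops, with the direct limit topology.
\begin{enumerate}
\item The inclusion is a weak equivalence, and $Y$ is $G$-homeomorphic to a component of the affine Grassmannian $G_\C((z))/G_\C[[z]]$.
\item $Y$ is the disjoint union of the orbits $Y^\lambda=G_\C[[z]]\cdot\lambda$ for $\lambda\in\Lambda_\alpha^+$. The closure of $Y^\lambda$ is a projective variety. It is the union of the $Y^\nu$ for which $\lambda-\nu$ is a sum of positive coroots.
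\item The map $G\times_{L_\lambda}N_\lambda\to Y^\lambda$, $(g,v)\mapsto g\exp(v)\cdot\lambda$, is a homeomorphism. It embeds $N_\lambda$ as a closed subvariety of $Y^\lambda$.
\end{enumerate}
\end{proposition}

Enumerate $\Lambda_\alpha^+$ as $\lambda^1,\lambda^2,\dots$ in order of nondecreasing norm, and put $Y_i=Y^{\lambda^1}\cup\dots\cup Y^{\lambda^i}$ and $Y_0=\emptyset$. If $Y^\nu$ lies in the closure of $Y^\lambda$ and $\nu\ne\lambda$, then
\[
\|\lambda\|^2-\|\nu\|^2=\|\lambda-\nu\|^2+2(\nu,\lambda-\nu)>0.
\]
Hence $Y_i$ is projective, and $Y_i/Y_{i-1}$ is the Thom space of $G\times_{L_\lambda}N_\lambda\to G/L_\lambda$ for $\lambda=\lambda^i$. The Thom isomorphism gives a homomorphism
\[
\tau_i\colon H^{*-2d_\lambda}(BL_\lambda)\cong H_G^*(Y_i,Y_{i-1})\to H_G^*(Y_i).
\]
Since $\Lambda_\alpha$ is a coset of the coroot lattice, only finitely many $d_\lambda$ lie below a given bound. So in each degree, $H_G^*(Y)=H_G^*(Y_i)$ for large $i$.

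\begin{lemma}\label{split}
The map $\tau_i$ has an $H^*(BG)$-linear left inverse.
\end{lemma}

\begin{proof}
Write $L,N,d$ for $L_\lambda,N_\lambda,d_\lambda$ with $\lambda=\lambda^i$. Let $Z$ be the closure of $N$ in $Y_i$. It is an $L$-invariant irreducible projective variety of dimension $d$, and $Z'=Z\setminus N=Z\cap Y_{i-1}$ is a subvariety of smaller dimension. Therefore $H^q(Z)=0$ for $q>2d$, and $R\cong H^{2d}(Z,Z')\to H^{2d}(Z)$ is an isomorphism. The top row of the Serre spectral sequence of $Z\to Z_{hL}\to BL$ defines an $H^*(BL)$-linear map
\[
\textstyle\int_Z\colon H_L^q(Z)\to E_\infty^{q-2d,2d}\subset E_2^{q-2d,2d}=H^{q-2d}(BL).
\]
The spectral sequence of the pair $(Z,Z')$ consists of this row alone, and yields the Thom isomorphism of $N$. The restriction of $\tau_i(b)$ to $H_L^*(Z)$ is the image of $b$ times the Thom class of $N$. By naturality of the spectral sequence, $\int_Z$ sends it to $b$.
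\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{split}, the long exact sequence of $(Y_i,Y_{i-1})$ breaks into split exact sequences of $H^*(BG)$-modules
\begin{equation}\label{ses}
0\to H^{*-2d_{\lambda^i}}(BL_{\lambda^i})\xrightarrow{\tau_i}H_G^*(Y_i)\to H_G^*(Y_{i-1})\to0.
\end{equation}
The theorem follows by induction on $i$, together with \eqref{Borel} and Proposition \ref{Bruhat} (1).
\end{proof}

To study products, we restrict a class $u\in H_G^*(Y)$ to the fixed points $\lambda$. This gives a homomorphism of graded rings
\[
\Phi\colon H_G^*(Y)\to\prod_{\lambda\in\Lambda_\alpha^+}H^*(BL_\lambda),\qquad u\mapsto(u[\lambda]).
\]

\begin{lemma}\label{recog}
\begin{enumerate}
\item If no $e_\lambda$ is a zero divisor, then $\Phi$ is injective.
\item Let $\F$ be a graded subgroup of the target containing the image of $\Phi$. Suppose that $f[\lambda]$ is a multiple of $e_\lambda$ whenever $f\in\F$ satisfies $f[\nu]=0$ for all $\|\nu\|<\|\lambda\|$. Then $\F$ is the image of $\Phi$. This remains true if each $H^*(BL_\lambda)$ is replaced by its quotient by torsion.
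\end{enumerate}
\end{lemma}

\begin{proof}
The class $\tau_i(b)$ restricts to $be_{\lambda^i}$ at $\lambda^i$, and to zero at $\lambda^h$ for $h<i$.

(1) Given $u\ne0$, take the least $i$ with $u|_{Y_i}\ne0$. Then $u|_{Y_i}=\tau_i(b)$ with $b\neq0$, so $u[\lambda^i]\ne0$.

(2) Let $f\in\F$ have degree $q$, and suppose $f[\lambda^h]=0$ for $h<i$. Then $f[\lambda^i]=be_{\lambda^i}$ for some $b$. By \eqref{ses}, $\tau_i(b)$ extends to a class $u\in H_G^q(Y)$, and $f-\Phi(u)\in\F$ vanishes at $\lambda^h$ for $h\le i$. Once $2d_{\lambda^i}>q$, we have $b=0$ and take $u=0$. So $f$ becomes zero after finitely many subtractions. The same argument applies modulo torsion.
\end{proof}

The next lemma produces the congruences, and the one after it shows how they force divisibility by $e_\lambda$. If a closed subgroup $A\subset G$ centralizes $\nu\in\Lambda_\alpha$, let $u_A(\nu)\in H^*(BA)$ denote the restriction of $u\in H_G^*(\Omega_\alpha G)$ to the fixed point $\nu$.

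\begin{lemma}\label{cong}
Let $A$ centralize $\lambda\in\Lambda_\alpha$. For $1\le i\le r$, let $\phi_i\colon SU(2)\to G$ and $\beta_i\colon A\to S^1$ be homomorphisms such that $\gamma_i(z)=\phi_i(\diag(z,z^{-1}))$ lies in $T$ and
\[
a\phi_i(g)a^{-1}=\phi_i\bigl(\diag(\beta_i(a),1)\,g\,\diag(\beta_i(a),1)^{-1}\bigr)\qquad(a\in A,\ g\in SU(2)).
\]
Then $(\Delta_{\gamma_1}\cdots\Delta_{\gamma_r}u_A)(\lambda)$ is a multiple of $c_1(\beta_1)\cdots c_1(\beta_r)$.
\end{lemma}

\begin{proof}
For a line $\ell\subset\C^2$ with orthogonal projection $\pi_\ell$, define a based loop in $SU(2)$ by
\[
\omega_\ell(z)=(z\pi_\ell+1-\pi_\ell)\diag(z^{-1},1).
\]
Then $\omega_{[1:0]}=1$ and $\omega_{[0:1]}(z)=\diag(z^{-1},z)$. Let $A$ act on the $i$-th factor of $(\C P^1)^r$ through $\diag(\beta_i,1)$. Pointwise multiplication of loops gives an $A$-map
\[
F\colon(\C P^1)^r\to\Omega_\alpha G,\qquad(\ell_1,\dots,\ell_r)\mapsto\phi_1(\omega_{\ell_1})\cdots\phi_r(\omega_{\ell_r})\,\lambda.
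\]
The element in question is the alternating sum of the restrictions of $F^*u$ to the $2^r$ points of $\{[1:0],[0:1]\}^r$.

Let $y_i$ be the equivariant first Chern class of the $i$-th tautological line bundle. It restricts to $c_1(\beta_i)$ at $[1:0]$ and to $0$ at $[0:1]$. By the Leray--Hirsch theorem, the square-free monomials in the $y_i$ form an $H^*(BA)$-basis of $H_A^*((\C P^1)^r)$. The alternating sum sends $y_1\cdots y_r$ to $c_1(\beta_1)\cdots c_1(\beta_r)$, and every other basis element to zero.
\end{proof}

\begin{lemma}\label{short}
Let $\gamma_1,\dots,\gamma_l$ be mutually orthogonal nonzero elements of the coroot lattice, and let $\lambda\in\Lambda_\alpha$. Suppose that the numbers $q_i=2(\lambda,\gamma_i)/\|\gamma_i\|^2$ are integers, and put $r_i=(q_i-1)_+$. If a function $f$ on $\lambda+\sum\Z\gamma_i$ vanishes at all points shorter than $\lambda$, then
\[
(\Delta_{\gamma_1}^{r_1}\cdots\Delta_{\gamma_l}^{r_l}f)(\lambda)=f(\lambda).
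\]
\end{lemma}

\begin{proof}
We have $\|\lambda-\sum h_i\gamma_i\|^2=\|\lambda\|^2-\sum h_i(q_i-h_i)\|\gamma_i\|^2$. For $0\le h_i\le r_i$, this is less than $\|\lambda\|^2$ unless all $h_i$ vanish.
\end{proof}

Let $W_\lambda\subset W$ be the stabilizer of $\lambda$, which is the Weyl group of $L_\lambda$.

\begin{proposition}\label{free}
Let $R\subset\Q$, and suppose that $H^*(BL_\lambda)\to H^*(BT)^{W_\lambda}$ is onto for every $\lambda\in\Lambda_\alpha^+$. Then $u\mapsto u_T$ induces a ring isomorphism
\[
H^*(B\G_\alpha(S^2,G);R)/\mathrm{torsion}\cong\CC_\alpha(G;R).
\]
\end{proposition}

\begin{proof}
Lemma \ref{cong}, applied to the homomorphisms $SU(2)\to G$ attached to the roots, shows that $u_T\in\CC_\alpha(G;R)$. By Lemma \ref{recog} (1) over $\Q$, the kernel is the torsion subgroup. By assumption $H^*(BL_\lambda)/\mathrm{torsion}=H^*(BT)^{W_\lambda}$, so $\CC_\alpha(G;R)$ is a subgroup of the product of these groups. It remains to check the hypothesis of Lemma \ref{recog} (2).

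A root that is not primitive in $H^2(BT;\Z)$ is divisible by $2$, because $\beta(\beta^\vee)=2$. If $\beta\ne\gamma$ are two such positive roots, then $\beta(\gamma^\vee)\gamma(\beta^\vee)\in\{0,1,2,3\}$ is divisible by $4$, so they are orthogonal. Partition the positive roots into blocks: each primitive root is a block, and the remaining roots form one block.

Let $f\in\CC_\alpha(G;R)$ vanish at all points shorter than $\lambda$. By Lemma \ref{short}, $f(\lambda)$ is divisible by the part of the product \eqref{eulerT} belonging to any one block. These parts are pairwise coprime in the factorial ring $H^*(BT)$. So $f(\lambda)$ is divisible by $e_\lambda|_{BT}$. Both elements are $W_\lambda$-invariant, hence so is the quotient.
\end{proof}

\section{Cohomology of $B\G_k(S^2,SO(n))$}\label{Coh}

This section proves Theorems \ref{main1} and \ref{main2}. Let $G=SO(n)$ and $K_j=SO(2)^j\times SO(n-2j)$, so that
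\[
G=K_0\supset K_1\supset\dots\supset K_m=T.
\]
Then $\Lambda_k=\Lambda_k^m$, and $K_j$ centralizes $\Lambda_k^j$. We have $R_m=H^*(BT;\Z)$ and $R_j/2=H^*(BK_j;\Z/2)$, where the $w_i$ are the Stiefel--Whitney classes of the last factor. The map $\rho_j$ is the restriction, and $\Sq^1$ is the Steenrod operation. For $u\in H_G^*(\Omega_kG;\Z)$, let $u_j\colon\Lambda_k^j\to R_j$ be the function $u_{K_j}$, reduced mod $2$ if $j<m$.

\begin{lemma}\label{necessary}
The tuple $(u_0,\dots,u_m)$ satisfies {\rm(a)--(e)}. The tuple attached in the same way to a mod $2$ class satisfies {\rm(a)--(d)}.
\end{lemma}

\begin{proof}
Every element of $W_j$ is induced by an element of $G$ that normalizes $K_j$ and acts on $SO(n-2j)$ as conjugation by an orthogonal matrix. Such a conjugation fixes the $w_i$, which gives (a). Condition (b) is naturality of restriction, and (e) holds because $u$ is integral.

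The homomorphisms $SU(2)\to G$ attached to the roots $x_1\pm x_2$ land in $SO(4)$. For $j\ge2$, this subgroup commutes with all factors of $K_j$ except the first two. So Lemma \ref{cong} with $A=K_j$ gives (c).

For $j=m$, condition (d) is trivial if $n$ is even. If $n$ is odd, it is Lemma \ref{cong} for the root $x_1$, whose coroot is $2\epsilon_1$.

It remains to prove (d) when $N=n-2j\ge3$. Let $D\subset SO(N)$ be the group of diagonal matrices, and let $A=SO(2)^j\times D$. The ring
\[
H^*(BA;\Z/2)=\Z/2[x_1,\dots,x_j,t_1,\dots,t_N]/(t_1+\dots+t_N)
\]
is a polynomial ring, and it is a free $R_j$-module with a basis containing $1$. In this ring $\chi_j(x_1)=\prod_c(x_1+t_c^2)$, and the factors are distinct primes because $N\ge3$. So it suffices to show that $\Delta_{2\epsilon_1}^ru_A$ is divisible by $(x_1+t_c^2)^r$ for each $c$.

Consider the subgroup $SO(3)$ acting on the first plane and the $c$-th axis of $\mathbb R^N$. Let $\phi\colon SU(2)\to SO(3)$ be its double cover, chosen so that $\phi(\diag(z,z^{-1}))$ is the loop $2\epsilon_1$. An element $a\in A$ acts on this $3$-space as $\zeta\oplus\delta$, with $\zeta\in SO(2)$ and $\delta=\pm1$. Since $\zeta\oplus\delta=\delta\cdot(\delta\zeta\oplus1)$, conjugation by $a$ agrees on $SO(3)$ with conjugation by $\delta\zeta\in SO(2)$. So Lemma \ref{cong} applies to $r$ copies of $\phi$ and of the character $\beta(a)=\delta\zeta$. As $c_1(\beta)=x_1+t_c^2$ mod $2$, this proves (d).
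\end{proof}

Now fix $\lambda\in\Lambda_k^+$. Thus $\lambda_1\ge\dots\ge\lambda_{m-1}\ge|\lambda_m|$, with $\lambda_m\ge0$ if $n$ is odd. Let $j$ be the number of its nonzero coordinates. Then
\begin{equation}\label{Levi}
L_\lambda\cong U(m_1)\times\dots\times U(m_l)\times SO(n-2j),
\end{equation}
where the $m_i$ are the multiplicities of the nonzero values $|\lambda_a|$. If $S_\lambda\subset W_j$ is the stabilizer of $\lambda$, then restriction to $K_j$ identifies
\begin{equation}\label{Levi2}
H^*(BL_\lambda;\Z/2)=(R_j/2)^{S_\lambda}.
\end{equation}
All torsion in $H^*(BSO(N);\Z)$ has order $2$, and the quotient by torsion is the ring of Weyl group invariants, generated by the Pontryagin and Euler classes; see \cite{Br82}. By \eqref{Levi}, the same holds for $BL_\lambda$: the restriction $H^*(BL_\lambda;\Z)\to R_m^{W_\lambda}$ is onto, and its kernel is the torsion subgroup, which is killed by $2$.

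\begin{lemma}\label{pair}
The map $v\mapsto(v|_{BT},v\bmod2)$ identifies $H^*(BL_\lambda;\Z)$ with the ring of pairs $(g,h)\in R_m^{W_\lambda}\times H^*(BL_\lambda;\Z/2)$ such that $\Sq^1h=0$ and $h|_{BT}=g\bmod2$.
\end{lemma}

\begin{proof}
If $v$ maps to zero, then $v=2v'$ and $v$ is torsion. So $v'$ is torsion, and $v=0$.

Let $(g,h)$ be a pair as in the statement. The integral Bockstein of $h$ is a torsion class that reduces to $\Sq^1h=0$, so it vanishes by the previous paragraph. Hence $h$ lifts to an integral class $v$. The polynomial $(g-v|_{BT})/2$ is integral and invariant, so it equals $v'|_{BT}$ for some $v'$. Then $v+2v'$ maps to $(g,h)$.
\end{proof}

\begin{lemma}\label{euler}
For $j\le i\le m$, the image of $e_\lambda$ in $R_i$ is
\[
\prod_{a<b\le i}\Bigl((x_a-x_b)^{(\lambda_a-\lambda_b-1)_+}(x_a+x_b)^{(\lambda_a+\lambda_b-1)_+}\Bigr)\prod_{a\le i}\chi_i(x_a)^{(\lambda_a-1)_+}.
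\]
The factors indexed by the pairs $(a,b)$ and by the indices $a$ are nonzero and pairwise coprime, both in $R_i$ and in $R_i/2$. Moreover, $e_\lambda$ is not a zero divisor with coefficients in $\Z$ or $\Z/2$.
\end{lemma}

\begin{proof}
As a representation of $K_i$, we have $\C^n=\bigoplus_{a\le i}(\ell_a\oplus\ell_a^{-1})\oplus V$. Here $c_1(\ell_a)=x_a$, and $V$ is the complexified standard representation of $SO(n-2i)$. The summands of $\mathfrak g_\C=\bigwedge^2\C^n$ on which $\lambda$ can have positive weight are $\ell_a\otimes\ell_b^{\pm1}$ with $a<b$, of weight $\lambda_a\pm\lambda_b$, and $\ell_a\otimes V$, of weight $\lambda_a$. Since $c_q(V)\equiv w_q^2$ mod $2$, the Euler class of $\ell_a\otimes V$ in $R_i$ is $\chi_i(x_a)$. This proves the formula.

The polynomial $\chi_i(x_a)$ is monic in $x_a$, so each of its prime factors involves $x_a$ and no other $x_b$. This gives coprimality. The last assertion follows from \eqref{Levi2} and Lemma \ref{pair}, since $R_m$ and $R_j/2$ are domains.
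\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\F$ be the graded group of tuples satisfying (a)--(e). Let $f\in\F$, and let $\lambda\in\Lambda_k^+$ have $j$ nonzero coordinates. By (a), (b), (e), \eqref{Levi2} and Lemma \ref{pair}, the pair $(f_m(\lambda),f_j(\lambda)\bmod2)$ defines a class
\[
f[\lambda]\in H^*(BL_\lambda;\Z).
\]
If $f$ comes from $u$ as in Lemma \ref{necessary}, then $f[\lambda]=u[\lambda]$.

Suppose that $\nu\in\Lambda_k^i$ is $W$-conjugate to $\lambda$. Then $i\ge j$ and $\nu\in W_i\lambda$. By (a) and (b), $f[\lambda]=0$ implies $f_i(\nu)=0$. In particular, $f\mapsto(f[\lambda])$ embeds $\F$ in $\prod_\lambda H^*(BL_\lambda;\Z)$ as a subgroup containing the image of $\Phi$. The map $\Phi$ is injective by Lemmas \ref{recog} (1) and \ref{euler}. So we only need to check the hypothesis of Lemma \ref{recog} (2).

Suppose that $f[\nu]=0$ for all dominant $\nu$ shorter than $\lambda$. By the previous paragraph, each $f_i$ vanishes at all points shorter than $\lambda$. Let $j\le i\le m$ and $n-2i\ne2$. By (a), conditions (c) and (d) for $f_i$ hold with the indices $1,2$ replaced by any distinct indices $a,b\le i$. Apply Lemma \ref{short} to the orthogonal pair $\epsilon_a-\epsilon_b$, $\epsilon_a+\epsilon_b$, and separately to the vector $2\epsilon_a$. It shows that $f_i(\lambda)$ is divisible by each of the coprime factors in Lemma \ref{euler}. Hence $f_i(\lambda)$ is divisible by the image of $e_\lambda$ in $R_i$. We can therefore write
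\[
f_m(\lambda)=e_\lambda\,g\ \text{ in }R_m,\qquad f_j(\lambda)=e_\lambda\,h\ \text{ in }R_j/2.
\]
In the excluded case $n-2j=2$, the second equation follows from the first, because $K_j=T$ and $\rho_m$ is an isomorphism.

The image of $e_\lambda$ is nonzero in each of the domains $R_m$, $R_m/2$ and $R_j/2$, so we may cancel it. It is invariant under the relevant stabilizers, and $\Sq^1e_\lambda=0$. It follows that $g$ is $W_\lambda$-invariant, $h$ is $S_\lambda$-invariant, $\Sq^1h=0$, and $h|_{BT}=g\bmod2$. By Lemma \ref{pair}, the pair $(g,h)$ is an integral class $b$, and $f[\lambda]=be_\lambda$. This proves the integral statement.

With mod $2$ coefficients, put $f[\lambda]=f_j(\lambda)$, using \eqref{Levi2}. The same argument gives $f[\lambda]=e_\lambda h$ with $h$ invariant under $S_\lambda$, and Lemma \ref{recog} applies again.
\end{proof}

The space $BG$ is rationally a product of Eilenberg--MacLane spaces. By Thom's theorem, as in \cite[\S2]{AB83}, the rational cohomology of $\map(\Sigma_g,BG;\alpha)$ is therefore freely generated by the positive-degree K\"unneth components of the classes $\ev^*(y)$. Here $\ev$ is the evaluation map, and $y$ runs over polynomial generators of $H^*(BG;\Q)$. In terms of rational Poincar\'e series,
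\begin{equation}\label{Thom}
P_\Q(B\G_\alpha(\Sigma_g,G))=P_\Q(BG)\,P_\Q(G)^{2g}\,P_\Q(\Omega_0G).
\end{equation}
This leads to a second description of the ring modulo torsion.

\begin{corollary}\label{intval}
The ring $H^*(B\G_k(S^2,SO(n));\Z)/\mathrm{torsion}$ consists of those functions $\Lambda_k\to\Z[x_1,\dots,x_m]$ which are rational polynomials in the functions
\[
\lambda\mapsto y\quad\text{and}\quad\lambda\mapsto\sum_a\lambda_a\frac{\partial y}{\partial x_a}\qquad(y\in\Z[x_1,\dots,x_m]^W).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{free}, the ring is $\CC_k(G;\Z)$. Products of roots of $SO(n)$ are primitive polynomials. So by Gauss's lemma, $\CC_k(G;\Z)$ consists of the elements of $\CC_k(G;\Q)$ with integral values. On $S^2\times\map(S^2,BT;\lambda)$ we have $\ev^*(x_a)=x_a+\lambda_a\iota$ for a generator $\iota\in H^2(S^2;\Z)$. Hence the displayed functions are the K\"unneth components of $\ev^*(y)$, and they generate $\CC_k(G;\Q)$.
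\end{proof}

For example, $H^{2d}(B\G_1(S^2,SO(3));\Z)$ consists of the functions $\varphi(\lambda)x_1^d$, where $\varphi$ is a rational polynomial of degree at most $d$ that satisfies $\varphi(-\lambda)=(-1)^d\varphi(\lambda)$ and is integral on the odd integers.

To count dimensions we use a classical identity, whose short proof we include. Write $(s)_j=\prod_{h=0}^{j-1}(1-sq^h)$. For integers $\nu_1\ge\dots\ge\nu_j\ge0$, put $|\nu|=\sum\nu_a$ and $d(\nu)=\sum_{a<b}(\nu_a-\nu_b-1)_+$. Let $m_i(\nu)$ be the number of entries equal to $i$.

\begin{lemma}\label{qsum}
We have
\[
\sum_{\nu_1\ge\dots\ge\nu_j\ge0}\frac{q^{d(\nu)}s^{|\nu|}}{\prod_{i\ge0}(q)_{m_i(\nu)}}=\frac1{(q)_j(s)_j}.
\]
\end{lemma}

\begin{proof}
Call the left side $F_j(s)$. Deleting the zero entries of $\nu$ and subtracting $1$ from the others gives
\[
F_j(s)=\sum_{i=0}^j\frac{s^i}{(q)_{j-i}}F_i(q^{j-i}s).
\]
Together with $F_0=1$, this determines all $F_j$. For the right side, the same recursion reduces to $\sum_i\binom ji_qs^i(s)_{j-i}=1$. This follows by induction on $j$ from $\binom ji_q=\binom{j-1}i_q+q^{j-i}\binom{j-1}{i-1}_q$.
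\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The dominant elements with exactly $j$ nonzero coordinates are $\lambda=(\nu_1+1,\dots,\nu_j+1,0,\dots,0)$, with $\nu$ as above. When $2j=n$, the last coordinate may also be negated, which accounts for $B_0=2$. By Lemma \ref{euler},
\[
d_\lambda=d(\nu)+\binom j2+(n-j-1)|\nu|.
\]
Also, $\lambda\in\Lambda_k$ if and only if $j+|\nu|\equiv k$ mod $2$. Put $q=t^2$. By Theorem \ref{main3} and \eqref{Levi}, the sum and difference of the mod $2$ Poincar\'e series for $k=0,1$ are
\[
\sum_{j=0}^mB_{n-2j}\,(\pm1)^jq^{\binom j2}F_j(\pm q^{n-j-1}).
\]
By Lemma \ref{qsum}, this is $P_0\pm P_1$.

Theorem \ref{main3} and \eqref{Levi} also show that all torsion has order $2$. The ranks are given by \eqref{Thom}, whose right side is $Q$. By the universal coefficient theorem, the coefficient of $t^i$ in $P_k$ is $a_i+b_i+b_{i+1}$, and the formula for the $b_i$ follows.
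\end{proof}

\section{Torsion in the cohomology of $B\G_\alpha(S^2,G)$}\label{Tor}

This section proves Theorem \ref{main4} and Corollary \ref{list}. We say that a space has $p$-torsion if its integral homology does. We use the following theorem of Borel \cite{Bo61}.

\begin{proposition}\label{BorelTor}
For a compact connected Lie group $L$, the following are equivalent.
\begin{enumerate}
\item $L$ has $p$-torsion.
\item $BL$ has $p$-torsion.
\item Either $\pi_1(L)$ or a simple factor of the universal cover of $[L,L]$ has $p$-torsion.
\end{enumerate}
The torsion free simply connected simple groups are $SU(n)$ and $Sp(n)$.
\end{proposition}

Let $\mu=\lambda^1$. Since $Y_1=Y^\mu$ is compact, we have $d_\mu=0$ and $Y_1=G/L_\mu$. Theorem \ref{main3} in degree zero shows that $\mu$ is the only element of $\Lambda_\alpha^+$ with $d_\mu=0$. So the shortest element is unique, and it is the minuscule coweight representing $\alpha$.

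\begin{proof}[Proof of Theorem \ref{main4}]
(1) If $L_\mu$ has $p$-torsion, then so does $BL_\mu$, and hence so does $B\G_\alpha(S^2,G)$ by Theorem \ref{main3}.

Conversely, suppose that $L_\mu$ has no $p$-torsion, and take coefficients in $\Z/p$. Consider the fiber bundle
\[
G/T\to Y_{hT}\to Y_{hG}.
\]
Over $(Y_1)_{hG}=BL_\mu$, both the base and the fiber have cohomology only in even degrees. So $H_T^*(Y_1)\to H^*(G/T)$ is onto.

The groups $H_T^*(Y_i,Y_{i-1})\cong H_T^{*-2d_{\lambda^i}}(G/L_{\lambda^i})$ are concentrated in even degrees, because the $G/L_{\lambda^i}$ are complex flag manifolds. So $H_T^*(Y)$ is concentrated in even degrees and maps onto $H_T^*(Y_1)$, hence onto $H^*(G/T)$. By the Leray--Hirsch theorem, $H_G^*(Y)\to H_T^*(Y)$ is injective. Thus $B\G_\alpha(S^2,G)$ has no mod $p$ cohomology in odd degrees. Since it is of finite type, it has no $p$-torsion.

(2) By (1), $H_G^*(Y;R)$ is torsion free. By Theorem \ref{main3}, every $H^*(BL_\lambda;R)$ is then torsion free, and so concentrated in even degrees. The Leray--Hirsch theorem for $L_\lambda/T\to BT\to BL_\lambda$ makes it a direct summand of $H^*(BT;R)$. Rationally it is the ring of $W_\lambda$-invariants, so it equals $H^*(BT;R)^{W_\lambda}$. Now apply Proposition \ref{free}.
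\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Write $G=\widetilde G/C$ with $\widetilde G$ simply connected, so that $\alpha\in C$. Let $M\subset\widetilde G$ be the commutator subgroup of the preimage of $L_\mu$. It is simply connected, and its Dynkin diagram is obtained by deleting the node of $\mu$. The torsion subgroup of $\pi_1(L_\mu)$ is $C\cap M$. By Theorem \ref{main4} and Proposition \ref{BorelTor}, we must decide when $C\cap M=1$ and $M$ is a product of special unitary and symplectic groups.

\emph{Type $A_{n-1}$.} With $0<a<d$ and $k=an/d$, we have $M=SU(k)\times SU(n-k)$. So $C\cap M$ has order $\gcd(d,k)$.

\emph{Type $B_m$, $m\ge2$.} Here $M=Spin(2m-1)$ contains $C$.

\emph{Type $C_n$.} Here $M=SU(n)$, which contains $-1$ exactly when $n$ is even.

\emph{Type $D_m$, $m\ge4$.} If $\mu=\epsilon_1$, then $M=Spin(2m-2)$ contains $\alpha$. Otherwise we may assume $\mu=(\frac12,\dots,\frac12)$, and $M=SU(m)$ maps injectively to $SO(2m)$. So $M$ meets the center of $Spin(2m)$ in $SU(m)\cap\{\pm1\}$. If $m$ is odd, this group is trivial and $\alpha$ has order $4$, which is case (3). If $m$ is even, its generator is represented by the coweight with $m/2$ entries $\frac12$ and $m/2$ entries $-\frac12$. This coweight differs from $\mu$ by an element of the coroot lattice exactly when $m/2$ is even. Hence $C\cap M=1$ if and only if $m\equiv2$ mod $4$ and $C=\langle\alpha\rangle$, which is case (4).

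\emph{Types $E_6$ and $E_7$.} Here $M=Spin(10)$ and $M=E_6$ respectively, and both have torsion.

The remaining types have trivial center.
\end{proof}

\section{Gauge groups over Riemann surfaces}\label{Surf}

This section proves Theorem \ref{main5}. The facts we use about the cohomology of Lie groups and Stiefel manifolds can be found in \cite{MT91}.

\begin{proof}[Proof of Theorem \ref{main5} (1)]
Let $X=\map(\Sigma_g,BG;\alpha)$, and let $X_*$ be the subspace of based maps. There is a fibration $X_*\to X\to BG$ and a principal fibration $\Omega_0G\to X_*\to G^{2g}$. The space $\Omega_0G$ is torsion free by Bott's theorem. If $G$ has no $p$-torsion, the two Serre spectral sequences bound the mod $p$ Poincar\'e series of $X$ by the right side of \eqref{Thom}. So $X$ has no $p$-torsion.

Now suppose that $G$ has $p$-torsion. We first find a class $y\in H^*(BG;\Z/p)$ whose cohomology suspension $\sigma(y)$ has no integral lift.

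If $\pi_1(G)$ has $p$-torsion, take $y\in H^2(BG;\Z/p)=\operatorname{Hom}(\pi_1(G),\Z/p)$ that is nonzero on the torsion subgroup. Otherwise, the universal cover $\widetilde G$ of $[G,G]$ has a simple factor with $p$-torsion. For each such simple group, the generator $x$ of degree $3$ satisfies $\beta\mathcal P^1x\ne0$, where $\beta$ is the Bockstein and $\mathcal P^1=\Sq^2$ for $p=2$. In the fibration
\[
B\widetilde G\to BG\to K(\pi_1(G),2),
\]
the fiber is $3$-connected and the base has no mod $p$ cohomology in odd degrees. So $H^4(BG;\Z/p)$ maps onto $H^4(B\widetilde G;\Z/p)\cong H^3(\widetilde G;\Z/p)$. We take $y=\mathcal P^1y_4$ for a class $y_4$ mapping to $x$.

Since $g\ge1$, the surface retracts onto an embedded circle $c$. Pinching off a sphere and then retracting gives a map $\kappa\colon\Sigma_g\to S^1\vee S^2$. Define
\[
s\colon G\simeq\map_*(S^1,BG)\to X,\qquad s(h)=(h\vee\alpha)\circ\kappa.
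\]
The slant product $\ev^*(y)/[c]\in H^*(X;\Z/p)$ pulls back under $s$ to $\pm\sigma(y)$. So it has no integral lift, and $X$ has $p$-torsion.
\end{proof}

For the second part we use Theriault's decomposition \cite{Th10}, in the form given in \cite[(5.1)]{Mi23}:
\begin{equation}\label{decomp}
\G_k(\Sigma_g,SO(n))\simeq(\Omega SO(n))^{2g}\times\G_k(S^2,SO(n)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main5} (2)]
Put $G=SO(n)$ and take coefficients in $\Z/2$. By \eqref{decomp}, it suffices to show that $\G_0(S^2,G)\simeq G\times\Omega^2G$ and $\G_1(S^2,G)$ have different Poincar\'e series.

By \eqref{Borel}, $\G_1(S^2,G)$ is the homotopy fiber of the orbit map of $\mu=\epsilon_1$. This map factors as
\[
G\to V_2(\mathbb R^n)\to G/(SO(2)\times SO(n-2))=Y_1\to\Omega_1G.
\]
The first map is injective in cohomology. The second is a circle bundle whose base has no odd cohomology, so it is onto in even degrees by the Gysin sequence. The third is onto in cohomology, since the groups $H^*(Y_i,Y_{i-1})$ are concentrated in even degrees. The Stiefel manifold $V_2(\mathbb R^n)$ has nonzero cohomology in degrees $n-2$ and $n-1$, one of which is even and positive. So the orbit map is nonzero in reduced cohomology, and $H^*(G)\to H^*(\G_1(S^2,G))$ is not injective.

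The fiber of the principal fibration $\Omega^2G\to\G_1(S^2,G)\to G$ is connected, so its Serre spectral sequence has $E_2=H^*(G)\otimes H^*(\Omega^2G)$. We have just shown that some differential is nonzero. Hence the two Poincar\'e series differ.
\end{proof}

\end{document}
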